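\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{questionA}{Question A}
\newtheorem{question}{Question}

\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{Asymptotic dimension of amenable groups and the Hirsch length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the asymptotic dimension of a countable elementary amenable group is equal to its Hirsch length. For solvable groups, Dranishnikov and Smith proved that the Hirsch length is an upper bound, attained in the polycyclic case. We obtain the missing lower bound from an inequality that holds for all amenable groups, with no finiteness condition: the rational homological dimension is at most the asymptotic dimension. The proof converts a colored partition of the group into a chain homotopy and makes this homotopy equivariant by means of an invariant mean. This adapts the argument by which Erschler and Mitrofanov find F{\o}lner couples in such partitions. As an application, we obtain a two-generated solvable group of infinite asymptotic dimension that does not contain $\Z^2$.
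\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

The subject of this paper is lower bounds for the asymptotic dimension of amenable groups. All groups are countable, and each is equipped with a proper left-invariant metric $\rho$, for example a word metric.

\begin{definition}\label{def:asdim}
An {\it $(r,D)$-coloring} of a group $G$ with $d+1$ colors is a partition of $G$ into sets of diameter at most $D$, called {\it parts}, together with a color in $\{0,\dots,d\}$ for each part, such that different parts of the same color are at distance greater than $r$. The {\it asymptotic dimension} $\asdim G$ is the least $d$ for which such a coloring exists for every $r$, with $D$ depending on $r$. It is infinite if there is no such $d$.
\end{definition}

This invariant is due to Gromov \cite{Gromov}, and it does not depend on the choice of $\rho$. For solvable groups there is a natural algebraic candidate for its value. The {\it Hirsch length} $h(G)$ is the sum of the torsion-free ranks of the factors of the derived series. Hillman \cite{Hillman} extended this notion to elementary amenable groups, see Subsection \ref{sub:hirsch}.

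Dranishnikov and Smith \cite{DS} proved that $\asdim G\le h(G)$ for solvable groups, with equality for abelian and for virtually polycyclic groups. Finn-Sell and Wu \cite{FW} obtained the upper bound for elementary amenable groups, and equality for a subclass containing the virtually polycyclic ones. These papers leave open whether equality always holds. To our knowledge the problem has remained open, even for finitely generated solvable groups.

The usual ways to bound $\asdim G$ from below do not settle it. One way is to find a subgroup whose dimension is known. But the Hirsch length can be carried by a quotient that does not lift to the group, see Corollary \ref{cor:examples}. Another way is to compare with cohomological dimension. Dranishnikov \cite{Dranishnikov} proved that $\operatorname{vcd}G\le\asdim G$ for groups of type $VFP$, and Margolis \cite{Margolis} proved a version of this for coarsely uniformly acyclic spaces of finite coarse cohomological dimension. These finiteness conditions fail for most solvable groups, and without them the inequality is false: the lamplighter group has asymptotic dimension one and rational cohomological dimension two.

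Our main result shows that for amenable groups the {\it homological} dimension $\hd_\Q$ is always a lower bound, and that this bound solves the problem.

\begin{thmA}
Every amenable group $G$ satisfies
$$
\hd_\Q G\le \asdim G .
$$
If $G$ is elementary amenable, in particular if it is solvable, then
$$
\asdim G=h(G),
$$
whether this number is finite or infinite.
\end{thmA}

Thus the Hurewicz-type inequality of \cite{DS} is an equality for elementary amenable groups, and the finite dimensional ones can be described algebraically.

\begin{corol}\label{cor:structure}
Let $G$ be an elementary amenable group.
\begin{enumerate}
\item For every normal subgroup $N$ we have $\asdim G=\asdim N+\asdim G/N$.
\item The asymptotic dimension of $G$ is finite if and only if $G$ has a locally finite normal subgroup $L$ such that $G/L$ is virtually solvable of finite Hirsch length.
\end{enumerate}
\end{corol}

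The standard reason for an amenable group to have infinite asymptotic dimension is that it contains direct products of arbitrarily many infinite finitely generated groups, see \cite[Claim 2.2 and Remark 5.2]{EM}. Theorem A applies to groups that do not contain even one such product.

\begin{corol}\label{cor:examples}
There exist groups of each of the following kinds that contain no direct product of two infinite finitely generated groups, and in particular no $\Z^2$:
\begin{enumerate}
\item for every $d\ge1$, a finitely generated metabelian group of asymptotic dimension $d$;
\item a two-generated solvable group of infinite asymptotic dimension;
\item a finitely generated amenable torsion group of infinite asymptotic dimension, which is not elementary amenable.
\end{enumerate}
\end{corol}

Amenability can be replaced by the assumption that the homological dimension is finite. This removes the finiteness condition on resolutions from the inequality of Dranishnikov, at the unavoidable cost of one dimension in cohomology.

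\begin{thmB}
Let $G$ be any group and let $R$ be a non-zero commutative ring such that $\hd_RG<\infty$. Then $\hd_RG\le\asdim G$ and $\cd_RG\le\asdim G+1$.
\end{thmB}

We now comment on the origin of the argument. Erschler and Mitrofanov \cite{EM} prove that a coloring of an amenable group contains a F{\o}lner couple. Their key step \cite[Lemma 3.2]{EM} observes that uniformly bounded sets fall into finitely many classes up to left translation, and weighs these classes with a right-invariant mean. We apply the same principle to chains instead of sets. A coloring with $d+1$ colors gives a null-homotopy of the bar complex in degrees above $d$, on simplices of a given size. It is not equivariant, but it takes only finitely many shapes on the translates of a simplex. Weighing these shapes with the mean produces an equivariant homotopy.

The closest earlier vanishing result that we know is due to B\"onicke, Dell'Aiera, Gabe and Willett \cite{BDGW}. They use colorings to show that the homology of a principal ample groupoid vanishes above its dynamic asymptotic dimension, and this applies to uniformly finite homology. It is also standard that a mean embeds the real homology of an amenable group into its uniformly finite homology, see \cite{BW}. Together these facts give vanishing with trivial real coefficients. Trivial coefficients do not detect the Hirsch length: the Baumslag--Solitar group $BS(1,2)$ has $h=2$ and $H_2(BS(1,2);\R)=0$. We therefore need to treat all modules. Shalom \cite{Shalom} and Sauer \cite{Sauer} used invariant measures in a related way, to compare the homology of quasi-isometric amenable groups. The top degree argument in the proof of Theorem B also appears in \cite{Sauer}.

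By Corollary \ref{cor:structure}, quotients of an elementary amenable group cannot have larger dimension than the group itself. Free groups show that some assumption is needed here, and it is natural to ask

\begin{questionA}
Is $\asdim G/N\le\asdim G$ for every amenable group $G$ and every normal subgroup $N$?
\end{questionA}

\bigskip

The paper is organized as follows. Section 2 collects the definitions and states the published results that we use. In Section 3 we construct the homotopy and average it, which gives the vanishing statement of Theorem \ref{thm:vanishing}. In Section 4 we deduce Theorems A and B and the corollaries. The last section contains remarks on sharpness and further questions.

\section{Definitions and background}

\subsection{Asymptotic dimension of countable groups}\label{sub:asdim}

We use the following facts from \cite{DS}.
\begin{enumerate}
\item[(D1)] $\asdim G$ is the supremum of the asymptotic dimensions of the finitely generated subgroups of $G$. In particular, it does not increase on passing to a subgroup.
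\item[(D2)] If $N$ is normal in $G$, then $\asdim G\le\asdim N+\asdim G/N$.
\item[(D3)] A finite group has asymptotic dimension zero. The asymptotic dimension of an abelian group is its torsion-free rank.
\end{enumerate}

\subsection{Elementary amenable groups and the Hirsch length}\label{sub:hirsch}

Let $EG_0$ consist of the finite groups and the abelian groups. Let $EG_{\alpha+1}$ consist of the extensions and the directed unions of groups from $EG_\alpha$, and take unions at limit ordinals. By a theorem of Chou \cite{Chou}, a group is elementary amenable if and only if it lies in some $EG_\alpha$.

Hillman \cite[Theorem 1]{Hillman} defined $h(G)\in\{0,1,\dots,\infty\}$ for all such groups. It vanishes for finite groups and is the torsion-free rank for abelian groups. It is the supremum of its values on finitely generated subgroups, and
$$
h(G)=h(N)+h(G/N)
$$
for every normal subgroup $N$. Hillman and Linnell \cite{HL} proved that an elementary amenable group of finite Hirsch length has a locally finite normal subgroup with virtually solvable quotient.

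\subsection{Homological dimension}

Our reference for group homology is \cite{Brown}. Let $C_k$ be the free abelian group on the tuples $\sigma=(x_0,\dots,x_k)\in G^{k+1}$, which we call {\it simplices}. Repeated entries are allowed. The group $G$ acts on simplices by left multiplication. The boundary is
$$
\partial\sigma=\sum_{i=0}^k(-1)^i\partial_i\sigma ,
$$
where $\partial_i$ deletes the entry $x_i$, and $\partial=0$ on $C_0$. For a left $G$-module $V$, the groups $H_n(G;V)$ are the homology groups of the complex of coinvariants $(C_*\otimes V)_G$. Tensor products without a subscript are over $\Z$ and carry the diagonal action.

\begin{definition}
For a non-zero commutative ring $R$, the {\it homological dimension} $\hd_RG$ is the supremum of those $n$ for which $H_n(G;V)\ne0$ for some $RG$-module $V$. The {\it cohomological dimension} $\cd_RG$ is defined in the same way using $H^n(G;V)$.
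\end{definition}

By Shapiro's lemma, neither dimension increases on passing to a subgroup. We also need three published results.
\begin{enumerate}
\item[(H1)] A countable group satisfies $\hd_RG\le\cd_RG\le\hd_RG+1$, see \cite[Theorem 4.6]{Bieri}.
\item[(H2)] If $G$ is elementary amenable and $\hd_RG$ is finite, then $\hd_RG=h(G)$. This is the theorem of Kropholler and Mart\'{\i}nez-P\'erez \cite{KMP}. We use only the case $R=\Q$, which goes back to Stammbach \cite{Stammbach} for solvable groups.
\item[(H3)] A finitely generated group with $\cd_RG\le1$ is virtually free, by a theorem of Dunwoody \cite{Dunwoody}. This is needed only for examples.
\end{enumerate}

\subsection{Invariant means and functions with finitely many values}\label{sub:means}

An amenable group has a {\it right-invariant mean}. This is a finitely additive probability measure $m$ on all subsets of $G$ such that $m(Ea)=m(E)$ for all $E\subset G$ and $a\in G$.

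For an arbitrary group $G$, let $B$ be the group of functions $G\to\Z$ that take finitely many values. It is a left $G$-module under
$$
(a\cdot f)(g)=f(ga).
$$
This module is familiar from the work of Kropholler and Talelli \cite{KT}. It is the directed union, over the finite partitions of $G$, of the groups of functions constant on each piece. Hence for any $G$-module $V$ we can identify $B\otimes V$ with the group of functions $\Phi:G\to V$ that take finitely many values. The diagonal action becomes
\begin{equation}\label{eq:action}
(a\cdot \Phi)(g)=a\,\Phi(ga).
\end{equation}
Constant functions give an injective map of $G$-modules
$$
j:V\to B\otimes V .
$$

\section{Averaged chain homotopies for groups of finite asymptotic dimension}

The following statement is the main step of the paper. Its first part holds for all groups, and amenability enters in the second.

\begin{thm}\label{thm:vanish}\label{thm:vanishing}
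Let $G$ be a group with $\asdim G\le d$, let $V$ be a $G$-module, and let $n>d$.
\begin{enumerate}
\item The map $j_*:H_n(G;V)\to H_n(G;B\otimes V)$ is zero.
\item If $G$ is amenable and $V$ is an $\R G$-module, then $H_n(G;V)=0$.
\end{enumerate}
\end{thm}

For $r>0$, let $C^r_k\subset C_k$ be spanned by the simplices whose entries are at pairwise distance at most $r$. Since $\rho$ is left-invariant, these groups form a $G$-invariant subcomplex.

Fix $r$ and an $(r,D)$-coloring with $d+1$ colors. Choose a point in every part, and let $p(x)$ be the chosen point in the part containing $x$. Then $p(x)$ has the color of $x$, and $\rho(x,p(x))\le D$. By Definition \ref{def:asdim},
\begin{equation}\label{eq:samepart}
\text{if $x$ and $y$ have the same color and $\rho(x,y)\le r$, then $p(x)=p(y)$.}
\end{equation}

We define a homomorphism $P:C^r_k\to C_k$ on simplices $\sigma=(x_0,\dots,x_k)$. If two entries of $\sigma$ have the same color, we put $P\sigma=0$. Otherwise we put
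$$
P\sigma=\operatorname{sgn}(\pi)\,\bigl(p(x_{\pi(0)}),\dots,p(x_{\pi(k)})\bigr),
$$
where $\pi$ is the permutation for which the colors of $x_{\pi(0)},\dots,x_{\pi(k)}$ increase. Note that $P\sigma$ depends only on the tuple $(p(x_0),\dots,p(x_k))$, and that it changes sign when two neighboring entries are exchanged.

\begin{lemma}\label{lem:P}
We have $\partial P=P\partial$, and $P=0$ on $C_k^r$ for $k>d$.
\end{lemma}

\begin{proof}
For $k>d$ a simplex has more entries than there are colors, which gives the second claim. We check the first claim on a simplex $\sigma$ with $k\ge1$.

Suppose that the colors of its entries are distinct. If they increase, then $P$ replaces every entry $x$ by $p(x)$, both in $\sigma$ and in its faces, and the identity is clear. Let $\sigma'$ be obtained from $\sigma$ by exchanging $x_i$ and $x_{i+1}$. Then $P\sigma'=-P\sigma$. For $l\ne i,i+1$ we have $P\partial_l\sigma'=-P\partial_l\sigma$, while $\partial_i\sigma'=\partial_{i+1}\sigma$ and $\partial_{i+1}\sigma'=\partial_i\sigma$. Hence $P\partial\sigma'=-P\partial\sigma$. Both sides of the identity change sign under such an exchange, so it holds for every ordering of the entries.

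Suppose now that $x_i$ and $x_l$ have the same color, with $i<l$. Then $P\sigma=0$, and $P$ vanishes on all faces other than $\partial_i\sigma$ and $\partial_l\sigma$. By \eqref{eq:samepart} we have $p(x_i)=p(x_l)$. After applying $p$, these two faces therefore differ by moving one entry past $l-i-1$ others. So $P\partial_i\sigma=(-1)^{l-i-1}P\partial_l\sigma$, and
$$
P\partial\sigma=(-1)^iP\partial_i\sigma+(-1)^lP\partial_l\sigma=0 .\qedhere
$$
\end{proof}

Next we join $P$ to the inclusion by a homotopy. Part (2) of the lemma below is the counterpart of the finiteness of the set of translation classes in \cite[Lemma 3.2]{EM}.

\begin{lemma}\label{lem:T}
There are homomorphisms $T:C^r_k\to C_{k+1}$, $k\ge0$, such that for every simplex $\sigma\in C^r_k$ the following holds.
\begin{enumerate}
\item $\partial T\sigma+T\partial\sigma=\sigma-P\sigma$.
\item The set of chains $\{g^{-1}T(g\sigma): g\in G\}$ is finite.
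\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in G$, define the cone operator by $x*(y_0,\dots,y_k)=(x,y_0,\dots,y_k)$. We have $\partial(x*c)=c$ if $c$ is a cycle of positive degree, or a chain of degree zero whose coefficients sum to zero. Define $T$ by induction on $k$, putting
$$
T\sigma=x_0*(\sigma-P\sigma-T\partial\sigma)\qquad\text{for }\sigma=(x_0,\dots,x_k).
$$
For $k=0$ the chain in brackets is $(x_0)-(p(x_0))$. For $k\ge1$, Lemma \ref{lem:P} and the inductive hypothesis applied to $\partial\sigma$ give
$$
\partial(\sigma-P\sigma-T\partial\sigma)=\partial\sigma-P\partial\sigma-\partial T\partial\sigma=T\partial\partial\sigma=0 .
$$
In both cases $\partial T\sigma=\sigma-P\sigma-T\partial\sigma$, which proves (1).

By the same induction, every entry of every simplex occurring in $T\sigma$ is one of the points $x_i$ or $p(x_i)$. Also, the sum of the absolute values of the coefficients of $T\sigma$ is at most $a_k$, where $a_0=2$ and $a_k=2+(k+1)a_{k-1}$.

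Apply this to $g\sigma$. The entries occurring in $g^{-1}T(g\sigma)$ are among the points $x_i$ and $g^{-1}p(gx_i)$, and
$$
\rho\bigl(x_i,g^{-1}p(gx_i)\bigr)=\rho\bigl(gx_i,p(gx_i)\bigr)\le D .
$$
So these entries lie in a finite set independent of $g$. The coefficients are integers bounded by $a_k$. Only finitely many chains satisfy these two conditions, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
For a simplex $\sigma\in C^r_k$, consider the function
$$
\widetilde T\sigma:G\to C_{k+1},\qquad (\widetilde T\sigma)(g)=g^{-1}T(g\sigma).
$$
By Lemma \ref{lem:T}(2) it belongs to $B\otimes C_{k+1}$. The resulting homomorphism $\widetilde T:C_k^r\to B\otimes C_{k+1}$ is equivariant. Indeed, by \eqref{eq:action},
$$
\bigl(\widetilde T(a\sigma)\bigr)(g)=g^{-1}T(ga\sigma)=a\,(ga)^{-1}T(ga\sigma)=(a\cdot\widetilde T\sigma)(g).
$$
For $n>d$, we apply Lemmas \ref{lem:P} and \ref{lem:T}(1) to $g\sigma$ and translate back by $g^{-1}$. This gives
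\begin{equation}\label{eq:homotopy}
\partial\widetilde T\sigma+\widetilde T\partial\sigma=1\otimes\sigma\qquad\text{for }\sigma\in C^r_n .
\end{equation}

The module $C^r_k$ is spanned by a $G$-invariant subset of the basis of $C_k$, so it is a direct summand of $C_k$. Hence $(C^r_*\otimes V)_G$ is a subcomplex of $(C_*\otimes V)_G$, and these subcomplexes exhaust it as $r$ grows. Every class in $H_n(G;V)$ is therefore represented by a cycle $z\in(C^r_n\otimes V)_G$ for some $r$. Since $\asdim G\le d$, we can construct $\widetilde T$ for this $r$. Being equivariant, it induces maps
$$
(C^r_k\otimes V)_G\to\bigl(C_{k+1}\otimes(B\otimes V)\bigr)_G .
$$
By \eqref{eq:homotopy}, the image of $z$ under $j$ is $\partial\widetilde Tz+\widetilde T\partial z=\partial\widetilde Tz$, which is a boundary. This proves (1).

Now let $G$ be amenable, with a right-invariant mean $m$, and let $V$ be an $\R G$-module. For $\Phi\in B\otimes V$ put
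$$
M(\Phi)=\sum_{v\in V}m\bigl(\Phi^{-1}(v)\bigr)\,v .
$$
The sum is finite. The map $M$ is additive, because $m$ is finitely additive and any two such functions are constant on the pieces of a common finite partition. By \eqref{eq:action}, the function $a\cdot\Phi$ takes the value $av$ exactly on the set $\Phi^{-1}(v)a^{-1}$. Right-invariance of $m$ gives $M(a\cdot\Phi)=aM(\Phi)$. Finally, $M\circ j$ is the identity of $V$, since $m(G)=1$.

It follows that $j_*$ is injective on $H_n(G;V)$. It is zero by (1), and so $H_n(G;V)=0$.
\end{proof}

\begin{rem}
In the amenable case the two steps combine into one formula. For a simplex $\sigma$ and a chain $c$, let $E_{\sigma,c}$ be the set of $g\in G$ with $T(g\sigma)=gc$. The non-empty sets $E_{\sigma,c}$ form a finite partition of $G$, and
$$
\overline T\sigma=\sum_c m(E_{\sigma,c})\,c
$$
is an equivariant null-homotopy, with real coefficients, of the inclusion $C^r_*\to C_*$ in degrees above $d$.
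\end{rem}

\section{Proof of Theorem A. Groups whose dimension is not seen by products}

We begin with the upper bound. It is known \cite{DS,FW}, and we recall the short argument.

\begin{lemma}\label{lem:upper}
Every elementary amenable group satisfies $\asdim G\le h(G)$.
\end{lemma}

\begin{proof}
We use induction on the least $\alpha$ with $G\in EG_\alpha$. For $\alpha=0$ the claim is (D3). If $G$ is an extension of groups from an earlier class, we use (D2) and the additivity of $h$. If $G$ is a directed union of groups $G_i$ from an earlier class, then every finitely generated subgroup lies in some $G_i$. By (D1),
$$
\asdim G=\sup_i\asdim G_i\le\sup_i h(G_i)\le h(G).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $G$ be amenable. We may assume that $d=\asdim G$ is finite. For a $\Q G$-module $V$ and $n>d$, Theorem \ref{thm:vanishing}(2) gives
$$
H_n(G;V)\otimes_\Q\R=H_n(G;V\otimes_\Q\R)=0 .
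$$
Hence $H_n(G;V)=0$, and $\hd_\Q G\le d$.

Let $G$ be elementary amenable. If $\asdim G$ is infinite, then so is $h(G)$, by Lemma \ref{lem:upper}. If $\asdim G$ is finite, then $\hd_\Q G$ is finite by the first part. Now (H2) and Lemma \ref{lem:upper} give
$$
h(G)=\hd_\Q G\le\asdim G\le h(G).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:structure}]
Subgroups and quotients of $G$ are elementary amenable, so (1) is the additivity of $h$. For (2), Theorem A shows that $\asdim G$ is finite exactly when $h(G)$ is finite. In that case $L$ exists by the theorem of Hillman and Linnell. Conversely, a locally finite group has Hirsch length zero, so the existence of $L$ implies that $h(G)=h(G/L)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $n=\hd_RG$ and choose an $RG$-module $V$ with $H_n(G;V)\ne0$. Let $W$ be the cokernel of the injective map $j:V\to B\otimes V$. It is an $RG$-module, so $H_{n+1}(G;W)=0$. By the long exact sequence, $j_*$ is injective on $H_n(G;V)$, and in particular non-zero. Theorem \ref{thm:vanishing}(1) implies that $n\le\asdim G$. The bound for $\cd_RG$ follows from (H1).
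\end{proof}

Theorems A and B can be combined.

\begin{corol}\label{cor:hierarchy}
The class of groups satisfying $\hd_\Q G\le\asdim G$ contains all amenable groups and is closed under directed unions. It contains every group that acts cellularly on a finite dimensional contractible CW-complex with cell stabilizers in this class.
\end{corol}

\begin{proof}
Homology commutes with directed unions, so the second claim follows from (D1). For the third, let $G$ act on a complex $X$ as in the statement, and assume that $d=\asdim G$ is finite. By (D1), every stabilizer has rational homological dimension at most $d$. The spectral sequence of the action \cite[Chapter VII]{Brown} gives $\hd_\Q G\le d+\dim X$. Now Theorem B applies.
\end{proof}

We turn to the examples. The first ingredient is that the lower bound of Theorem A passes through locally finite kernels.

\begin{lemma}\label{lem:kernel}
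Let $G$ be an amenable group and let $L$ be a locally finite normal subgroup. Then $\asdim G\ge\hd_\Q(G/L)$. If $G/L$ contains a direct product of $n$ infinite finitely generated groups, then $\asdim G\ge n$.
\end{lemma}

\begin{proof}
Let $V$ be a $\Q[G/L]$-module. Since $L$ is locally finite, $H_i(L;V)=0$ for $i>0$. The Lyndon--Hochschild--Serre spectral sequence gives $H_*(G;V)=H_*(G/L;V)$. Hence $\hd_\Q G\ge\hd_\Q(G/L)$, and the first claim follows from Theorem A.

If $A$ is finitely generated and infinite, then $H_1(A;V)\ne0$ for some $\Q A$-module $V$. Otherwise the trivial module $\Q$ would be flat. It is finitely presented, so it would be projective, and $\Q A$ would contain a non-zero invariant element. This is impossible for infinite $A$. By the K\"unneth formula, a product of $n$ such groups has rational homological dimension at least $n$. The second claim follows.
\end{proof}

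The second ingredient is a classical construction, which underlies the Magnus embedding. Write a finitely generated group as $\Gamma=F/N$, with $F$ free of finite rank. Fix a prime $\ell$ and put
$$
\widehat\Gamma=F/[N,N]N^\ell,\qquad L=N/[N,N]N^\ell .
$$
Thus $L$ is an elementary abelian $\ell$-group and $\widehat\Gamma/L=\Gamma$.

\begin{lemma}\label{lem:noproducts}
The group $\widehat\Gamma$ contains no direct product of two infinite finitely generated groups.
\end{lemma}

\begin{proof}
We first show that a subgroup $A\le\widehat\Gamma$ with $A\cap L=1$ satisfies $\cd_{\F_\ell}A\le1$. Identify $A$ with its image in $\Gamma$, and let $F'$ be the preimage of this image in $F$. Consider an extension
$$
1\to W\to E\to A\to1
$$
in which $W$ is an $\F_\ell A$-module. Since $F'$ is free, the map $F'\to A$ lifts to a homomorphism $F'\to E$. This lift sends $N$ into $W$, so it factors through $F'/[N,N]N^\ell$. The latter is a subgroup of $\widehat\Gamma$ containing $A$, and restriction to $A$ splits the extension. Hence $H^2(A;W)=0$ for every $W$, as claimed.

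Next, let $X$ be the covering graph of a rose corresponding to $N\le F$. Then $L=H_1(X;\F_\ell)$, and conjugation in $\widehat\Gamma$ acts on $L$ through the action of $\Gamma$ by deck transformations. Elements of $L$ are finitely supported functions on the edges of $X$, and $\Gamma$ acts freely on these edges. So every non-trivial element of $L$ has finite stabilizer in $\Gamma$.

Suppose that $A_1\times A_2\le\widehat\Gamma$, with both factors infinite and finitely generated. Their images in $\Gamma$ are infinite, because $L$ is locally finite. The elements of $A_1\cap L$ are fixed by the image of $A_2$, so $A_1\cap L=1$. In the same way $A_2\cap L=1$. By the first paragraph and (H3), each $A_i$ is virtually free, and hence contains an element of infinite order. These two elements generate a copy of $\Z^2$, which meets the torsion group $L$ trivially. This contradicts the first paragraph, since $H^2(\Z^2;\F_\ell)\ne0$.
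\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
In each case we take $\widehat\Gamma$ for a suitable $\Gamma$. It contains no product by Lemma \ref{lem:noproducts}.

1) For $\Gamma=\Z^d$, the group $\widehat\Gamma$ is metabelian of Hirsch length $d$. Its asymptotic dimension is $d$ by Theorem A.

2) For $\Gamma=\Z\wr\Z$ and $F$ of rank two, the group $\widehat\Gamma$ is two-generated and solvable of derived length at most three. Its Hirsch length is infinite, and Theorem A applies again.

3) Let $\Gamma$ be the first Grigorchuk group \cite{Grigorchuk}. It is an amenable torsion group that is not elementary amenable, so the same is true of $\widehat\Gamma$. Since $\Gamma$ is infinite and commensurable with its own square, it contains a direct product of $n$ infinite finitely generated groups for every $n$. By Lemma \ref{lem:kernel}, the asymptotic dimension of $\widehat\Gamma$ is infinite.
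\end{proof}

\section{Remarks and open questions}

\begin{rem}
By Theorem A and (H1), every amenable group satisfies $\cd_\Q G\le\asdim G+1$. The additional unit is needed both here and in Theorem B. The lamplighter group has asymptotic dimension one and is not virtually free, so its rational cohomological dimension is two by (H3). This example also appears in \cite{Margolis}, where it is attributed to Osin.

Theorem A fails in positive characteristic, and Theorem B fails for general $R$ without the assumption of finite dimension. Indeed, $\Z/\ell\Z$ has asymptotic dimension zero and infinite homological dimension over $\F_\ell$.
\end{rem}

\begin{rem}
Erschler and Mitrofanov ask whether every finitely generated amenable group of finite Assouad--Nagata dimension is elementary amenable \cite[Question A]{EM}. We do not answer this question. Since the Assouad--Nagata dimension bounds the asymptotic dimension from above, a positive answer would combine with Corollary \ref{cor:structure} to show that these groups are (locally finite)-by-(virtually solvable). Their Hirsch length would be at most their Assouad--Nagata dimension.
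\end{rem}

For elementary amenable groups, Theorem A shows that $\asdim G=\hd_\Q G$. Our method gives no upper bounds for other amenable groups.

\begin{question}
Does the equality $\asdim G=\hd_\Q G$ hold for every amenable group?
\end{question}

By Lemma \ref{lem:kernel}, a positive answer would settle Question A of the introduction for locally finite $N$. For general $N$, we do not know whether an amenable group of asymptotic dimension $d$ can map onto $\Z^{d+1}$.

Finally, amenability was used only to make $j_*$ injective.

\begin{question}
Does every group of finite asymptotic dimension have finite rational homological dimension?
\end{question}

By Theorem B, this is equivalent to asking whether $\hd_\Q G\le\asdim G$ holds for all groups. A counterexample would have to lie outside the class generated by amenable groups under the operations of Corollary \ref{cor:hierarchy}.

\end{document}
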